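\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Bdd}{\mathcal{B}}
\newcommand{\Cpct}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ptp}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\DEF}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Av}{Av}

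\title{A short proof of the AMNM property for algebras of bounded operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Choi, Horv\'ath and Laustsen: if $\Cpct(E)$ is amenable, $E$ has an uncountable clone system, and $X$ is separable and reflexive, then approximately multiplicative maps $\Bdd(E)\to\Bdd(X)$ are near homomorphisms. A pigeonhole argument shows that the homomorphism need only be close to the given map on the compact operators. We then write one down explicitly, as a corrected compression of the translation representation on $\cL(\Cpct(E),X)$. The proof needs no cohomology, no iteration and no stability theorem from the literature.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background, and the theorem to be proved}

Johnson \cite{Jo} studied the pairs of Banach algebras for which almost multiplicative maps are near multiplicative maps, or AMNM for short. This note concerns the case where both algebras consist of all bounded operators on a Banach space.

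We write $\cL(E,F)$ for the bounded linear maps between Banach spaces $E$ and $F$, put $\Bdd(E)=\cL(E,E)$, and let $\Cpct(E)$ be the ideal of compact operators. Homomorphisms are not required to be unital or non-zero. For Banach algebras $\sA,\sB$ and $\psi\in\cL(\sA,\sB)$, let $\dist(\psi)$ be the norm distance from $\psi$ to the set of bounded homomorphisms $\sA\to\sB$, and let
\[
\DEF(\psi)=\sup\{\norm{\psi(ab)-\psi(a)\psi(b)} : \norm{a}\le1,\ \norm{b}\le1\}.
\]

\begin{dfn}[Johnson]
We call $(\sA,\sB)$ an \textbf{AMNM pair} if, whenever $\varepsilon,L>0$, some $\delta>0$ has the property that $\norm{\psi}\le L$ and $\DEF(\psi)<\delta$ together imply $\dist(\psi)<\varepsilon$.
\end{dfn}

The pair $(\Bdd(\ell_p),\Bdd(\ell_p))$ was shown to be AMNM by Johnson \cite[Proposition~6.3]{Jo} for $p=2$, and by Howey \cite{How} for $1<p<\infty$. Choi, Horv\'ath and Laustsen \cite{CHL} went much further by means of the following notion.

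\begin{dfn}[{\cite[Definition~1.3]{CHL}}]
Idempotents $P_i\in\Bdd(E)$, $i\in\bbI$, form a \textbf{clone system} if $P_iP_j$ is of finite rank whenever $i\ne j$, and both the norms $\norm{P_i}$ and the Banach--Mazur distances $d(E,\Ran P_i)$ are bounded independently of $i$.
\end{dfn}

Their main result, which we shall reprove, is as follows.

\begin{thm}[{\cite[Theorem~1.4]{CHL}}]\label{t:main}
Suppose that the Banach space $E$ has an uncountable clone system and that the Banach algebra $\Cpct(E)$ is amenable. Then $(\Bdd(E),\Bdd(X))$ is an AMNM pair for each separable reflexive Banach space $X$.
\end{thm}

\subsection{Examples to which the theorem applies}

The hypotheses on $E$ are verified in \cite[Section~1.2]{CHL} for spaces with a subsymmetric shrinking basis, for $\ell_1$, for $L_p[0,1]$ with $1\le p\le\infty$, and for several complemented subspaces of $L_p[0,1]$. A good case to keep in mind is $E=\ell_p$, where the $P_i$ are the coordinate projections associated with an uncountable almost disjoint family of infinite subsets of $\mathbb{N}$.

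\subsection{Comments on the proof, and its relation to earlier work}

Each hypothesis on $E$ is responsible for one half of the proof. The clone system gives the following inequality.

\begin{prop}[Comparison on the compact operators]\label{p:compare}
If $E$ has an uncountable clone system, then there is a constant $C>0$ with the following property. For every separable Banach space $X$, every $\psi\in\cL(\Bdd(E),\Bdd(X))$ and every bounded homomorphism $\phi:\Bdd(E)\to\Bdd(X)$,
\[
\norm{\psi-\phi}\le C\bigl(\norm{(\psi-\phi)|_{\Cpct(E)}}+2\DEF(\psi)\bigr).
\]
\end{prop}

Amenability supplies a homomorphism to which the inequality can be applied.

\begin{thm}[Approximation on an amenable ideal]\label{t:ideal}
Let $\sJ$ be a closed ideal in a Banach algebra $\sA$, and suppose that $\sJ$ has an approximate diagonal bounded by $K\ge1$. Let $X$ be a reflexive Banach space and let $L\ge1$. For each $\psi\in\cL(\sA,\Bdd(X))$ with $\norm{\psi}\le L$, there is a bounded homomorphism $\phi:\sA\to\Bdd(X)$ such that
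\[
\norm{(\psi-\phi)|_{\sJ}}\le 115K^6L^5\DEF(\psi).
\]
\end{thm}

The proof of Theorem~\ref{t:main} in \cite{CHL} first perturbs $\psi$, on all of $\Bdd(E)$, to a map that is exactly multiplicative whenever one factor is compact. This requires a relative version \cite[Theorem~1.11]{CHL} of Johnson's stability theorem for amenable algebras \cite[Theorem~3.1]{Jo}. That version is obtained from an approximate Hochschild complex, the iteration of a nonlinear operator, and a passage to opposite algebras. The perturbed map is then split into a homomorphism and a map on the Calkin algebra, and the latter is shown to be small by estimates on idempotents.

Proposition~\ref{p:compare} makes the relative theorem, the splitting and the Calkin algebra unnecessary. Our proof of Theorem~\ref{t:ideal} replaces the iteration by the formula \eqref{eq:phi}. We do not reprove the relative theorem, which is of independent interest, and we make no claim to improve the constants of \cite{CHL}.

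Both halves draw on earlier ideas. Playing uncountably many idempotents against separability goes back at least to Berkson and Porta \cite{BP}, and approximate versions appear in \cite[Proposition~6.3]{Jo} and \cite[Proposition~1.12]{CHL}. The last of these is the closest antecedent of Proposition~\ref{p:compare}; the change here is to apply the argument to $\psi$ and $\phi$ simultaneously. Alekseev, Farah and Thom \cite{AFT}, in their work on nonlinear approximate $*$-homomorphisms of $\Bdd(\ell_2)$, also correct on the compact operators first, and then treat a remainder on the Calkin algebra.

For $\sJ=\sA$, Theorem~\ref{t:ideal} is a quantitative form of Johnson's theorem with target $\Bdd(X)$; see also Remark~\ref{r:Johnson}. Our proof follows a pattern known on Hilbert space: dilate the map, find an almost idempotent operator in the commutant, and cut down by a spectral projection. This pattern is found in Christensen's perturbation theory \cite{Ch} (see also \cite[Section~3]{CSSWW}), and in the approach of De Chiffre, Ozawa and Thom \cite{DOT} to Kazhdan's theorem \cite{Ka}. Those arguments rest on Stinespring's theorem. In its place we use the module $\cL(\sJ,X)$, a standard object in the homology of Banach algebras \cite{He}.

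\section{Preliminary results}

The two lemmas in this section are standard, and we include their proofs.

\subsection{Averaging over an approximate diagonal}

Let $\sJ$ be a Banach algebra. On the projective tensor product $\sJ\ptp\sJ$, put $b\cdot(s\otimes t)=bs\otimes t$, $(s\otimes t)\cdot b=s\otimes tb$ and $\pi(s\otimes t)=st$. Amenability of $\sJ$ means that it has a bounded \textbf{approximate diagonal}, that is, a bounded net $(\Delta_\alpha)$ in $\sJ\ptp\sJ$ with
\begin{equation}\label{eq:diag}
\norm{b\cdot\Delta_\alpha-\Delta_\alpha\cdot b}\to0
\quad\text{and}\quad
\norm{\pi(\Delta_\alpha)b-b}\to0\qquad(b\in\sJ).
\end{equation}

Suppose that $\norm{\Delta_\alpha}\le K$ for all $\alpha$ and that $X$ is reflexive. Fix an ultrafilter on the index set that contains all tails of the net. A bounded bilinear map $\beta:\sJ\times\sJ\to X$ has a linearization $\widetilde\beta:\sJ\ptp\sJ\to X$ of the same norm. Closed balls in $X$ are weakly compact, so we may define
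\[
\Av[\beta(s,t)]=\operatorname*{weak-lim}_{\alpha}\widetilde\beta(\Delta_\alpha)\in X,
\]
the limit being taken along the ultrafilter. The letters $s,t$ will always denote the variables over which we average.

\begin{lem}\label{l:average}
The map $\Av$ is linear and has norm at most $K$. Moreover, for $\beta$ as above, $S\in\Bdd(X)$, $b\in\sJ$ and $y\in\cL(\sJ,X)$:
\begin{enumerate}
\item $\Av[S\beta(s,t)]=S\Av[\beta(s,t)]$;
\item $\Av[\beta(bs,t)]=\Av[\beta(s,tb)]$;
\item $\Av[y(stb)]=y(b)$.
\end{enumerate}
\end{lem}

\begin{proof}
Weak limits are linear, preserve norm bounds and commute with bounded operators. This gives the first sentence and (i). The two sides of (ii) are the limits of $\widetilde\beta(b\cdot\Delta_\alpha)$ and $\widetilde\beta(\Delta_\alpha\cdot b)$, and the left side of (iii) is the limit of $y(\pi(\Delta_\alpha)b)$. So (ii) and (iii) follow from \eqref{eq:diag}.
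\end{proof}

\subsection{Almost idempotent operators}

\begin{lem}\label{l:idempotent}
Let $T$ be a bounded operator on a Banach space, with $h:=\norm{T-T^2}\le1/8$. Then there is an idempotent $Q$ which commutes with every bounded operator commuting with $T$ and satisfies $\norm{Q-T}\le(4\norm{T}+2)h$.
\end{lem}

\begin{proof}
Put $H=T-T^2$ and let $R=\sum_{n\ge0}\binom{2n}{n}H^n$, the binomial series for $(I-4H)^{-1/2}$. As $\binom{2n}{n}\le 4^n/2$ for $n\ge1$, it converges absolutely and $\norm{R-I}\le 2h/(1-4h)\le4h$. Since $(2T-I)^2=I-4H$, the square of $(2T-I)R$ is $I$. Hence $Q=\frac12\bigl(I+(2T-I)R\bigr)$ is idempotent. It is a limit of polynomials in $T$, and $Q-T=\frac12(2T-I)(R-I)$.
\end{proof}

\section{Reduction to the compact operators}

\subsection{The proof of Proposition~\ref{p:compare}}

\begin{proof}
Let $(P_i)_{i\in\bbI}$ be an uncountable clone system, and fix $C>\sup_i\norm{P_i}\,d(E,\Ran P_i)$. Choose isomorphisms $S_i:E\to\Ran P_i$ with $\norm{S_i}\le1$ and $\norm{S_i^{-1}}\norm{P_i}\le C$. Regard $u_i=S_i$ and $v_i=S_i^{-1}P_i$ as elements of $\Bdd(E)$. Then $\norm{u_i}\le1$, $\norm{v_i}\le C$ and $v_iu_i=I$. For $i\ne j$, the operator $v_iu_j=S_i^{-1}P_iP_ju_j$ has finite rank.

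Put $\gamma=\norm{(\psi-\phi)|_{\Cpct(E)}}$. Fix $a\in\Bdd(E)$ and $x\in X$, both of norm at most~$1$, and let $\varepsilon>0$. The pairs $(\psi(u_i)x,\phi(u_i)x)$ form an uncountable family in the separable space $X\times X$. So there are $i\ne j$ for which $w=u_i-u_j$ satisfies
\[
\norm{\psi(w)x}\le\varepsilon\quad\text{and}\quad\norm{\phi(w)x}\le\varepsilon.
\]
Let $b=av_i$. Then $a=bu_j+bw$, whence
\[
(\psi-\phi)(a)x=(\psi-\phi)(bu_j)x+\bigl(\psi(bw)-\psi(b)\psi(w)\bigr)x+\psi(b)\psi(w)x-\phi(b)\phi(w)x.
\]
Here $bu_j$ is compact, $\norm{bu_j}\le\norm{b}\le C$ and $\norm{w}\le2$. Therefore
\[
\norm{(\psi-\phi)(a)x}\le C\gamma+2C\DEF(\psi)+C(\norm{\psi}+\norm{\phi})\varepsilon.
\]
Let $\varepsilon\to0$, and take the supremum over $a$ and $x$.
\end{proof}

\subsection{Deducing Theorem~\ref{t:main}}

\begin{proof}[Proof of Theorem~\ref{t:main}, given Theorem~\ref{t:ideal}]
Let $K\ge1$ bound an approximate diagonal for $\Cpct(E)$, and let $C$ be as in Proposition~\ref{p:compare}. Suppose that $\norm{\psi}\le L$, where we may assume $L\ge1$. Take the homomorphism $\phi$ given by Theorem~\ref{t:ideal} for $\sA=\Bdd(E)$ and $\sJ=\Cpct(E)$. By Proposition~\ref{p:compare},
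\[
\dist(\psi)\le\norm{\psi-\phi}\le C\,(115K^6L^5+2)\DEF(\psi).
\]
Thus $\delta=\varepsilon/(117CK^6L^5)$ meets the definition of an AMNM pair.
\end{proof}

It remains to prove Theorem~\ref{t:ideal}.

\section{Constructing the homomorphism}

\subsection{Correcting the compression of a representation}

Let $\rho$ be a representation on $Y$, and let $V:X\to Y$ and $W:Y\to X$ be operators. If $VW$ commutes with $\rho$ and $VWV=V$, then $a\mapsto W\rho(a)V$ is multiplicative. We need a stable form of this observation.

\begin{lem}\label{l:compress}
Let $\sA$ be a Banach algebra, $X$ and $Y$ Banach spaces, and $\rho:\sA\to\Bdd(Y)$ a contractive homomorphism. Let $V\in\cL(X,Y)$, $W\in\cL(Y,X)$ and $T\in\Bdd(Y)$ have norms at most $M$, where $M\ge1$. Suppose that $T$ commutes with $\rho(\sA)$ and that
\[
\norm{T-VW}\le\eta,\qquad\norm{TV-V}\le\eta.
\]
Then there is a bounded homomorphism $\phi:\sA\to\Bdd(X)$ such that
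\[
\norm{\phi(a)-W\rho(a)V}\le114M^5\eta\norm{a}\qquad(a\in\sA).
\]
\end{lem}

\begin{proof}
If $76M^3\eta>1$ then $\phi=0$ will do, so assume that $76M^3\eta\le1$. The identity
\[
T^2-T=T(T-VW)+(TV-V)W+(VW-T)
\]
gives $\norm{T^2-T}\le3M\eta\le1/8$. By Lemma~\ref{l:idempotent}, there is an idempotent $Q$ commuting with $\rho(\sA)$ such that $\norm{Q-T}\le18M^2\eta$. Consequently
\[
\norm{Q}\le2M,\qquad\norm{VW-Q}\le19M^2\eta,\qquad\norm{QV-V}\le19M^3\eta.
\]
Put $G=I+Q(VW-Q)$. Then $\norm{G-I}\le38M^3\eta\le1/2$, so $G$ is invertible, with $\norm{G^{-1}}\le2$ and $\norm{G^{-1}-I}\le76M^3\eta$. Also $QG=QVW$, that is, $QVWG^{-1}=Q$. Define
\begin{equation}\label{eq:phi}
\phi(a)=WG^{-1}\rho(a)QV\qquad(a\in\sA).
\end{equation}
This map is bounded and linear. It is multiplicative because
\[
\phi(a)\phi(a')=WG^{-1}\rho(a)\,(QVWG^{-1})\,\rho(a')QV
=WG^{-1}\rho(a)Q\rho(a')QV=\phi(aa').
\]
Finally,
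\[
\phi(a)-W\rho(a)V=WG^{-1}\rho(a)(QV-V)+W(G^{-1}-I)\rho(a)V
\]
has norm at most $(38M^4+76M^5)\eta\norm{a}\le114M^5\eta\norm{a}$.
\end{proof}

\subsection{The proof of Theorem~\ref{t:ideal}}

\begin{proof}
Write $\delta=\DEF(\psi)$ and $Y=\cL(\sJ,X)$. Since $\sJ$ is an ideal, the formula
\[
(\rho(a)y)(b)=y(ba)\qquad(a\in\sA,\ y\in Y,\ b\in\sJ)
\]
defines a contractive homomorphism $\rho:\sA\to\Bdd(Y)$. Define $V:X\to Y$, $W:Y\to X$ and $T:Y\to Y$ by
\[
(Vx)(b)=\psi(b)x,\qquad
Wy=\Av[\psi(s)y(t)],\qquad
(Ty)(b)=W\rho(b)y=\Av[\psi(s)y(tb)].
\]
These operators have norms at most $KL$. We check the other three hypotheses of Lemma~\ref{l:compress}, for arbitrary $a\in\sA$, $b\in\sJ$, $x\in X$ and $y\in Y$.

First, $T$ commutes with $\rho(\sA)$, since
\[
(T\rho(a)y)(b)=W\rho(ba)y=(Ty)(ba)=(\rho(a)Ty)(b).
\]
Second, parts (ii) and (i) of Lemma~\ref{l:average} give
\[
(Ty-VWy)(b)=\Av\bigl[\bigl(\psi(bs)-\psi(b)\psi(s)\bigr)y(t)\bigr],
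\]
so $\norm{T-VW}\le K\delta$. Third, part (iii) of that lemma, applied to $Vx$, gives
\[
(TVx-Vx)(b)=\Av\bigl[\bigl(\psi(s)\psi(tb)-\psi(stb)\bigr)x\bigr],
\]
so $\norm{TV-V}\le K\delta$.

Let $\phi$ be the homomorphism provided by Lemma~\ref{l:compress} with $M=KL$ and $\eta=K\delta$. For $b\in\sJ$ we have $(W\rho(b)V-\psi(b))x=(TVx-Vx)(b)$, and therefore
\[
\norm{\phi(b)-\psi(b)}\le\norm{\phi(b)-W\rho(b)V}+K\delta\norm{b}\le115K^6L^5\delta\norm{b}.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{t:main} is now complete.

\begin{rem}\label{r:Johnson}
A reader willing to quote Johnson's theorem needs only Proposition~\ref{p:compare} and a standard extension argument. Indeed, \cite[Theorem~3.1]{Jo} implies that $(\sJ,\Bdd(X))$ is AMNM when $\sJ$ is amenable and $X$ is reflexive. So if $\DEF(\psi)$ is small, then $\psi|_\sJ$ is near a bounded homomorphism $\phi_0:\sJ\to\Bdd(X)$. Put $\phi(a)=\lim_\alpha\phi_0(a\pi(\Delta_\alpha))$ for $a\in\sA$, taking the weak operator limit along our ultrafilter. Then $\phi$ extends $\phi_0$, and $\phi(a)\phi_0(b)=\phi_0(ab)$ for $b\in\sJ$. Setting $b=a'\pi(\Delta_\alpha)$ and passing to the limit shows that $\phi$ is multiplicative. The proof given above does not depend on this shortcut.
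\end{rem}

\end{document}
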